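\documentclass{amsart}
\usepackage{amssymb}
\renewcommand{\thesection}{\Roman{section}}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newcommand{\C}{\mathcal C}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Se}{\mathbb S}
\newcommand{\XX}{\mathbb X}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\dv}{div}
\newcommand{\wrep}{\widetilde{\rep}}

\title[Noetherian hereditary categories with Serre duality]
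{A short proof of the classification of noetherian hereditary categories with Serre duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Reiten and Van den Bergh which lists the $\Ext$-finite noetherian hereditary abelian categories with Serre duality over an algebraically closed field. Its core is a dimension formula for line bundles. The proof needs no completions or Auslander--Reiten quivers, and it uses neither the Artin--Zhang theorem nor the Artin--Stafford theorem.
\end{abstract}

\maketitle

\section*{Notations and conventions}

We work over an algebraically closed field $k$ of arbitrary characteristic. Categories and functors are $k$-linear, and $(-)^*$ is the $k$-dual. We put $\hom=\dim\Hom$ and $\chi=\dim\Hom-\dim\Ext^1$. The multiplicity of a simple object $S$ in an object $T$ of finite length is $[T:S]$. A subobject is \emph{cofinite} if the quotient by it has finite length.

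A noetherian abelian category $\C$ is assumed to be essentially small. It is the category of noetherian objects in a locally noetherian Grothendieck category $\tilde\C$ \cite{Gab}. There every object $X$ has an injective hull $E(X)$, and direct sums of injectives are injective. For $X\in\C$ the functors $\Hom(X,-)$ and $\Ext^1(X,-)$ commute with directed unions.

For a quiver $Q$ we write $\rep(Q)$ for the finitely presented representations, and $P_x$, $I_x$ for the projective and the injective representation at a vertex $x$. The paths from $x$ to $z$ form a basis of $\Hom(P_z,P_x)$.

\section*{Introduction}

A natural way to define a non-commutative smooth projective curve is to ask for an abelian category $\C$ with the formal properties of the coherent sheaves on a commutative one. The properties in question are these.
\begin{itemize}
\item $\C$ is \emph{noetherian}, and it is \emph{connected}: it is neither zero nor a direct sum of two nonzero categories.
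\item $\C$ is \emph{$\Ext$-finite} and \emph{hereditary}: the spaces $\Hom$ and $\Ext^1$ are finite dimensional, and $\Ext^2$ vanishes.
\item $\C$ has \emph{Serre duality} \cite{BK}: there are an autoequivalence $\Se$ of $D^b(\C)$ and natural isomorphisms $\Hom(A,B)\cong\Hom(B,\Se A)^*$.
\end{itemize}
Reiten and Van den Bergh \cite{RV} determined all such categories. We recall their list.
\begin{itemize}
\item[(a)] The finite dimensional nilpotent representations of an oriented cycle $\tilde A_n$, $n\ge0$, or of the linearly oriented quiver $A_\infty^\infty$.
\item[(b)] The category $\coh(\Oc)$, where $\Oc$ is a sheaf of hereditary orders in $M_n(K)$ on a non-singular connected projective curve $\XX$ with function field $K$.
\item[(c)] The $\ZZ A_\infty^\infty$ and the $\ZZ D_\infty$ category. Let $Q$ be $A_\infty^\infty$ or $D_\infty$, oriented so that each vertex is a sink or a source, the branch vertex being a source. The category is the full additive subcategory of $D^b(\rep(Q))$ whose indecomposables are the non-preinjective indecomposable representations and the shifts $Z[-1]$ of the preinjective ones.
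\item[(d)] The category $\wrep(Q)$, where $Q$ is a \emph{star}. This means that $Q$ arises from a connected locally finite quiver without infinite paths by attaching rays $x_0\to x_1\to\cdots$ at their starting vertices, finitely many at each vertex. There is a fully faithful endofunctor $\tau$ of $D^b(\rep(Q))$, determined by natural isomorphisms $\Hom(A,B)\cong\Hom(B,\tau A[1])^*$. Invert it formally, that is, pass to the direct limit of copies of $D^b(\rep(Q))$ along $\tau$. Then $\wrep(Q)$ is the full additive subcategory whose indecomposables are the $\tau^{-t}Y$, where $t\geq 0$, $Y\in\rep(Q)$ is indecomposable, and no $\tau^{-i}Y$ with $0\le i<t$ is isomorphic to an $I_x$.
\end{itemize}
The descriptions (c) and (d) are those of \cite[\S III.3]{RV} and of the proof of \cite[Theorem II.1.3]{RV}. Our purpose is to give a simpler proof of the following result, which is \cite[Theorem B]{RV}.

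\begin{theoremA}
Every connected noetherian $\Ext$-finite hereditary abelian category with Serre duality is equivalent to a category in the list \textup{(a)--(d)}.
\end{theoremA}

It is also shown in \cite{RV} that the listed categories do have these properties; see \cite{Ri,VdB} for other constructions. We neither use nor reprove this converse.

Put $\tau=\Se[-1]$. The proof has the following steps.
\begin{enumerate}
\item If there are nonzero projectives, we reach $\wrep(Q)$ by a condensed form of the argument in \cite{RV}. That $Q$ is a star then follows from one observation: a projective object has non-split extensions by only finitely many simple representations (\S\ref{s:proj}).
\item If there are none, either all objects have finite length, which gives (a), or there are line bundles. For line bundles $L,M$ we prove in \S\ref{s:line} that
\[
\hom(M,E(L))+\hom(L,E(\tau M))=\sum_{S\text{ simple}}\ \sum_{i\in\ZZ}\hom(M,S)\hom(L,\tau^iS).
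\]
We then distinguish two cases according to the division algebra $K=\End E(L)$.
\item If $K=k$, the formula writes $1$ or $2$ as a sum of nonzero squares, one for each $\tau$-orbit of simples. This determines all line bundles, and an explicit tilting set gives (c) (\S\ref{s:inf}).
\item If $K\ne k$, a dimension count shows that $K$ is finite over a subfield $k(f)$, and Tsen's theorem makes it commutative. The orbits of simples turn out to be the valuations of $K$. This again determines the line bundles, and they determine the category (\S\ref{s:fin}).
\end{enumerate}

The main saving is in (2)--(4). In \cite{RV} this part requires completions over pseudo-compact rings, a gluing theorem, the construction of an ample autoequivalence, the theorems of Artin--Zhang \cite{AZ} and Artin--Stafford \cite{AS}, and the structure theory of hereditary rings. It also requires a prior study of the categories (c) through their Auslander--Reiten quivers. Besides basic facts on abelian and derived categories and on curves, we use the exactness of Serre functors, Tsen's theorem and the Gabriel--Popescu theorem.

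Several ingredients are known, and are proved here for completeness. Lemmas \ref{l:tau}, \ref{l:quiver}, \ref{l:preproj} and \ref{l:tors} are in substance in \cite{RV}. So are the modification of a line bundle at a simple quotient and the idea of counting maps into its injective resolution \cite[\S\S IV.1, IV.5]{RV}. Case (a) goes back to Gabriel \cite{Gab2}. The use of Euler forms and slopes, and tilting by the stable bundles with slope in an interval, come from the work of Geigle--Lenzing \cite{GL} and Lenzing--Reiten \cite{LR}. The objects which we use for $D_\infty$ appear, inside a concrete model, in \cite{VdB}. The bound on $[K:k(f)]$ adapts the classical argument for function fields \cite[\S1.4]{St}. The curve case has been studied over more general fields by Lenzing \cite{Le}, for commutative $K$, and by Kussin \cite{Ku}, who relies on \cite{AS} for the finiteness of $K$ over its centre.

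\section{The Serre functor of a hereditary category}

From now on $\C$ satisfies the hypotheses of Theorem A, and $\D=D^b(\C)$. Recall that $\C$ is Krull--Schmidt, that every object of $\D$ is the direct sum of its shifted cohomology objects, and that $\Se$ is exact \cite{BK}. We need one fact about the position of $\C$ relative to $\tau=\Se[-1]$.

\begin{lemma}\label{l:tau}
Let $X\in\C$ be indecomposable. If $X$ is projective then $\Se X$ is an injective object of $\C$, and otherwise $\tau X\in\C$. If $X$ is injective then $\Se^{-1}X$ is a projective object of $\C$, and otherwise $\tau^{-1}X\in\C$.
\end{lemma}

\begin{proof}
The object $\Se X$ is indecomposable and $\Hom(X,\Se X)\neq0$, so it lies in $\C$ or in $\C[1]$. Since $\Ext^1(X,Y)\cong\Hom(Y[1],\Se X)^*$, the first case occurs exactly when $X$ is projective. In that case $\Ext^1(Y,\Se X)\cong\Hom(X[1],Y)^*=0$ for all $Y\in\C$. The second assertion is dual.
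\end{proof}

\section{Categories with nonzero projective objects}\label{s:proj}

In this section $\C$ has a nonzero projective object. We attach a quiver $Q$ to $\C$, recover $\C$ from it, and show that it is a star.

Let $P_x$ run through the indecomposable projectives, put $I_x=\Se P_x$, and let $\B\subset\C$ consist of the quotients of projectives. Subobjects of projectives are projective. Hence $\B$ is a Serre subcategory, nonzero maps between the $P_x$ are monomorphisms, and $\End P_x=k$. It follows that $P_x$ has a unique maximal subobject. We decompose it, and define $Q$ by taking one arrow $x\to y$ for each summand $P_y$. So there are exact sequences
\begin{equation}\label{e:res}
0\to\bigoplus_{x\to y}P_y\to P_x\to S_x\to0
\end{equation}
with pairwise non-isomorphic simple objects $S_x$.

\begin{lemma}\label{l:quiver}
The $I_x$ lie in $\B$, only finitely many paths of $Q$ end in a given vertex, and $\B\simeq\rep(Q)$.
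\end{lemma}

\begin{proof}
We have $\Hom(S_x,I_x)\cong\Hom(P_x,S_x)^*\ne0$, so by Lemma \ref{l:tau} every nonzero injective contains some $S_x$. Quotients of injectives are injective and $\C$ is noetherian. Therefore each $I_z$ has finite length, with composition factors among the $S_x$, and lies in $\B$.

Fix $z$. Then $\hom(P_z,P_x)=\hom(P_x,I_z)=[I_z:S_x]$ is nonzero for only finitely many $x$. A path of positive length gives a proper monomorphism, so $Q$ has no oriented cycles. For $x\ne z$ we have $\Hom(P_z,P_x)=\bigoplus_{x\to y}\Hom(P_z,P_y)$ by \eqref{e:res}. Induction over these finitely many $x$ shows that the paths from $x$ to $z$ form a basis of $\Hom(P_z,P_x)$. This gives the remaining assertions.
\end{proof}

In particular $Q$ is locally finite. Using bounded complexes of projectives, we identify $D^b(\rep(Q))$ with the full subcategory $\D_\B\subset\D$ of objects with cohomology in $\B$. As $\tau P_x=I_x[-1]$, we have $\tau\D_\B\subset\D_\B$. By Serre duality the restriction of $\tau$ is the functor described in (d).

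Call an object \emph{preprojective} if it is a finite sum of objects $\tau^{-n}P_x$ for which $P_x,\tau^{-1}P_x,\dots,\tau^{-n}P_x$ all lie in $\C$.

\begin{lemma}\label{l:preproj}
For each $X\in\C$ there is an exact sequence $0\to Y'\to Y\to X\to0$ with $Y$ and $Y'$ preprojective.
\end{lemma}

\begin{proof}
First, an indecomposable $U\in\C$ with a nonzero map to a preprojective $\tau^{-n}P_x$ is preprojective. Indeed, if $n=0$ then $U$ is projective, and if $n>0$ and $U$ is not projective we apply $\tau$ and use induction. In particular subobjects of preprojectives are preprojective.

Let $\C_1$ consist of the quotients of preprojectives, and $\C_2$ of the objects which receive no nonzero map from a preprojective. Let $R\in\C_2$ and let $Y$ be indecomposable preprojective. Then $\Hom(R,Y)=0$ by the first paragraph. Also $\Ext^1(R,Y)=0$, because either $Y$ is injective, or $\tau^{-1}Y$ is preprojective and $\Ext^1(R,Y)\cong\Hom(\tau^{-1}Y,R)^*$. Consequently
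\[
\Hom(\C_2,\C_1)=\Ext^1(\C_2,\C_1)=\Hom(\C_1,\C_2)=0.
\]

Let $X_1$ be the largest subobject of $X$ in $\C_1$. Given a map $g:Y\to X/X_1$ with $Y$ preprojective, let $Z$ be its pullback along $X\to X/X_1$. By the first paragraph a preprojective summand of $Z$ maps onto $Y$. Its image in $X$ lies in $X_1$, so $g=0$. Thus $X/X_1\in\C_2$ and $\C=\C_1\oplus\C_2$. Since $\C$ is connected, $\C=\C_1$.
\end{proof}

\begin{lemma}\label{l:ray}
Let $x_0\to x_1\to\cdots$ be an infinite path in $Q$. For large $n$ exactly one arrow ends in $x_n$ and exactly one starts there.
\end{lemma}

\begin{proof}
The object $P=P_{x_0}$ has infinite length, so it is not injective and $\tau^{-1}P\in\C$. Let $N$ be the largest subobject of $\tau^{-1}P$ in $\B$. If $\Ext^1(S_y,P)\neq0$, Serre duality gives an epimorphism $\tau^{-1}P\to S_y$. The map $P_y\to S_y$ lifts through it, and the image of the lift lies in $N$. Hence $S_y$ is a quotient of $N$, which is possible for only finitely many $y$. For all other $y$, \eqref{e:res} shows that
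\begin{equation}\label{e:onto}
\Hom(P_y,P)\to\bigoplus_{y\to z}\Hom(P_z,P)
\end{equation}
is onto.

For large $n$ this applies to $x_n$ and to the source $y$ of every arrow $a:y\to x_n$. Surjectivity onto the summand indexed by $a$ says that every path from $x_0$ to $x_n$ ends with $a$. So $a$ is unique. For $y=x_n$ the source of \eqref{e:onto} is nonzero and each component is injective. So there is only one component.
\end{proof}

\begin{theorem}\label{t:d}
The quiver $Q$ is a star and $\C\simeq\wrep(Q)$.
\end{theorem}

\begin{proof}
By Lemma \ref{l:preproj} we have $\D=\bigcup_{t\ge0}\tau^{-t}\D_\B$. So $\D$ is the direct limit described in (d). Let $X\in\C$ be indecomposable, and let $t\ge0$ be minimal with $Y=\tau^tX\in\D_\B$. No $\tau^iX$ with $0\le i<t$ is projective, so by Lemma \ref{l:tau} the objects $X,\dots,\tau^tX$ lie in $\C$. Hence $Y\in\B$. Since $\tau^{-1}I_x=P_x[1]\notin\C$, no $\tau^{-i}Y$ with $0\le i<t$ is an $I_x$. Conversely, Lemma \ref{l:tau} shows that all objects $\tau^{-t}Y$ of this kind lie in $\C$. Thus $\C$ is obtained from $Q$ by the rule in (d).

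A decomposition of $Q$ would give a $\tau$-stable decomposition of $\D_\B$, and hence one of $\D$ and of $\C$. So $Q$ is connected. Call two infinite paths equivalent if they have a common tail. In each class choose a path $x_0\to x_1\to\cdots$ all of whose vertices satisfy the conclusion of Lemma \ref{l:ray}. The chosen paths are disjoint. Deleting their vertices $x_n$, $n\ge1$, leaves a connected locally finite quiver without infinite paths. So $Q$ is a star.
\end{proof}

\section{Categories without projectives: torsion objects and line bundles}\label{s:line}

For the rest of the proof $\C$ has no nonzero projectives. In this section we settle the finite length case and prove the dimension formula.

By Lemma \ref{l:tau} the functor $\tau$ is an autoequivalence of $\C$, and
\[
\Ext^1(X,Y)\cong\Hom(Y,\tau X)^*,\qquad \chi(X,Y)=-\chi(Y,\tau X).
\]
The letters $S,S'$ denote simple objects, taken up to isomorphism, and an \emph{orbit} is a $\tau$-orbit of these. Note that $\dim\Ext^1(S,S')=\delta_{\tau S,S'}$. An object of $\tilde\C$ is \emph{torsion} if it is the union of its subobjects of finite length, and \emph{torsion free} if it has no simple subobject.

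\subsection*{Torsion objects}

\begin{lemma}\label{l:tors}
\begin{enumerate}
\item If $F\in\C$ is torsion free and $T$ has finite length, then $\Ext^1(F,T)=0$.
\item $E(S)$ is torsion and $E(S)/S\cong E(\tau^{-1}S)$. So $E(S)$ is uniserial and artinian, with successive composition factors $S,\tau^{-1}S,\tau^{-2}S,\dots$
\item For $A,X\in\C$ there is a cofinite $X'\subset X$ such that $\Ext^1(X'',A)=0$ for all $X''\subset X'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) holds because $\Hom(T,\tau F)=0$.

(2) By (1), each object of $\C$ is the direct sum of a torsion and a torsion free object. So a noetherian subobject of $E(S)$ has finite length. The torsion object $E(S)/S$ is injective by Lemma \ref{l:inj}. Its socle is $\tau^{-1}S$, since $\Hom(S',E(S)/S)\cong\Ext^1(S',S)$.

(3) Choose a cofinite $X'$ with $\hom(\tau^{-1}A,X')$ minimal. Suppose that $g:\tau^{-1}A\to X'$ is nonzero. Its image has a simple quotient $S$, and the quotient map extends to $X'\to E(S)$. The kernel of the extension is cofinite by (2), and $g$ does not factor through it. This contradicts minimality. So $\Hom(\tau^{-1}A,X')=0$, and Serre duality gives the claim.
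\end{proof}

\begin{theorem}\label{t:a}
If all objects of $\C$ have finite length, then $\C$ is of type \textup{(a)}.
\end{theorem}

\begin{proof}
There are no extensions between different orbits, so by connectedness there is a single orbit $S_i=\tau^iS$, with $i\in\ZZ/n\ZZ$ for some $n\ge0$. Choose epimorphisms $t_i:E(S_i)\to E(S_{i-1})$ with kernel $S_i$. They turn $\Phi(X)=(\Hom(X,E(S_i))^*)_i$ into a representation of the quiver with arrows $i-1\to i$.

The functor $\Phi$ is exact and matches the $S_i$ with the simple nilpotent representations. So it takes values in the category (a). The subobject of length two of $E(S_i)$ is not killed by $t_i$, so its image under $\Phi$ is not semisimple. Hence $\Phi$ is bijective on $\Hom$ and $\Ext^1$ between simples. Both categories are hereditary, so the five lemma extends this to all objects. Essential surjectivity follows by induction on the length.
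\end{proof}

\subsection*{Line bundles}

From now on $\C$ has an object of infinite length. A \emph{line bundle} is an object of $\C$ of infinite length all of whose nonzero subobjects are cofinite. It is torsion free, and its nonzero subobjects are line bundles, any two of which meet. A nonzero map from a line bundle to a torsion free object is a monomorphism. In particular a line bundle has endomorphism ring $k$.

We write $L\sim M$ if the line bundles $L$ and $M$ have isomorphic nonzero subobjects, or equivalently if $E(L)\cong E(M)$. This relation is preserved by $\tau^{\pm1}$.

\begin{lemma}\label{l:sum}
Every $X\in\C$ has a cofinite subobject which is a finite direct sum of line bundles.
\end{lemma}

\begin{proof}
If $X$ has infinite length, choose $X_1\subset X$ maximal such that $X/X_1$ has infinite length. Then $X/X_1$ is a line bundle. By Lemma \ref{l:tors}(3) a cofinite subobject $M$ of it lifts to $X$, and $X_1\oplus M$ is cofinite in $X$. Repeat with $X_1$. The process stops because $X$ is noetherian.
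\end{proof}

Fix a line bundle $L$. Put $G=E(L)$ and $K=\End G$, and let $\Lambda$ be the set of nonzero noetherian subobjects of $G$. For an orbit $o$ and a line bundle $M$ put
\[
n_o(M)=\sum_{S\in o}\hom(M,S)\le\infty .
\]

\begin{lemma}\label{l:hull}
\begin{enumerate}
\item $G/L\cong\bigoplus_SE(S)^{\hom(L,\tau S)}$.
\item The members of $\Lambda$ are line bundles, $K$ is a division algebra, and $\Hom(M,N)=\{f\in K\mid fM\subset N\}$ for $M,N\in\Lambda$. For any line bundle $M$, the number $\hom(M,G)$ is $\dim_kK$ if $M\sim L$, and $0$ otherwise.
\item If $M$ is a line bundle and $M/M'\cong S$, then
\[
\hom(M',S')=\hom(M,S')-\delta_{S,S'}+\delta_{\tau S,S'}.
\]
In particular $n_o(M)$ depends only on the class of $M$ under $\sim$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $L\subset N\in\Lambda$. By Lemma \ref{l:tors}(3) a cofinite subobject of $N/L$ lifts to $N$. It is zero, as $L$ is essential in $N$. So $G/L$ is torsion. It is injective by Lemma \ref{l:inj}, and hence is the injective hull of its socle. Since $G$ is torsion free, $\Hom(S,G/L)\cong\Ext^1(S,L)\cong\Hom(L,\tau S)^*$.

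(2) The first claim holds because $L$ is essential in $G$ and $G/L$ is torsion. For $M\in\Lambda$ the restriction $K\to\Hom(M,G)$ is bijective, because $G$ is injective and torsion free and $G/M$ is torsion. A nonzero $f\in K$ is therefore a monomorphism on every $M\in\Lambda$, and so on $G$. It is invertible since $G$ is an indecomposable injective. The other claims follow.

(3) By Lemma \ref{l:tors}(1) this is the identity $\chi(M',S')=\chi(M,S')-\chi(S,S')$.
\end{proof}

\subsection*{The dimension formula}

Below, dimensions are finite or equal to $\infty$.

\begin{proposition}\label{p:formula}
For all line bundles $L$ and $M$ we have
\begin{gather}
\hom(M,E(L))=\chi(M,L)+\sum_S\sum_{i\ge1}\hom(M,S)\hom(L,\tau^iS),\label{e:half}\\
\hom(M,E(L))+\hom(L,E(\tau M))=\sum_S\sum_{i\in\ZZ}\hom(M,S)\hom(L,\tau^iS).\label{e:full}
\end{gather}
\end{proposition}

\begin{proof}
By Lemma \ref{l:tors}(1)(2) we have $\hom(M,E(S))=\sum_{i\ge0}\hom(M,\tau^{-i}S)$. Now \eqref{e:half} follows from Lemma \ref{l:hull}(1) and the exact sequence
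\[
0\to\Hom(M,L)\to\Hom(M,G)\to\Hom(M,G/L)\to\Ext^1(M,L)\to0.
\]
Apply \eqref{e:half} to the pair $(L,\tau M)$ in place of $(M,L)$. After reindexing this reads
\[
\hom(L,E(\tau M))=-\chi(M,L)+\sum_S\sum_{i\le0}\hom(M,S)\hom(L,\tau^iS).
\]
Adding the two equations gives \eqref{e:full}.
\end{proof}

\begin{corollary}\label{c:conn}
We have $n_o(L)\ge1$ for every orbit $o$. Every line bundle $M$ satisfies $M\sim L$ or $\tau M\sim L$.
\end{corollary}

\begin{proof}
Let $\Omega$ be the union of the orbits with $n_o(L)\ne0$. Let $\C_1$ consist of the objects all of whose simple subquotients lie in $\Omega$, and $\C_2$ of those with no simple subquotient in $\Omega$. These are $\tau$-stable Serre subcategories with zero intersection. So there are no nonzero maps between them, and by Serre duality no extensions.

By Lemma \ref{l:hull}(3), the simple subquotients of a line bundle $M$ lie in orbits with $n_o(M)\neq0$. So if $M$ has no simple quotient in $\Omega$, then $M\in\C_2$. If it has one, then \eqref{e:full} gives $M\sim L$ or $\tau M\sim L$. In this case $n_o(M)=n_o(L)$ for all $o$, and $M\in\C_1$. By Lemma \ref{l:sum} every object has a finite filtration by line bundles and simples. Hence $\C=\C_1\oplus\C_2$, and $\C_2=0$.
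\end{proof}

We shall see that in fact $n_o(L)=1$ for all $o$. Once this is known, $\Lambda$ has a simple description. A \emph{divisor} is an element $D=\sum D_oo$ of the free abelian group on the orbits, ordered coefficientwise.

\begin{lemma}\label{l:div}
Assume that $n_o(L)=1$ for all $o$, and let $S_o\in o$ be the simple quotient of $L$. There is an order isomorphism $D\mapsto L(D)$ from the divisors onto $\Lambda$ with $L(0)=L$ and $L(D)/L(D-o)\cong\tau^{-D_o}S_o$.
\end{lemma}

\begin{proof}
Let $\ell_o$ count the composition factors in $o$. For $N\in\Lambda$ define $D(N)_o=\ell_o(N/M)-\ell_o(L/M)$, where $M\in\Lambda$ is any subobject of $N\cap L$. Apply Lemma \ref{l:hull}(1) to $M$. It shows that $G/M$ is a direct sum of objects $E(S)$, one for each orbit. These are uniserial and have no composition factors in common. Hence $N\mapsto D(N)$ is an order isomorphism from $\{N\in\Lambda\mid N\supset M\}$ onto $\{D\mid D\ge D(M)\}$. Every member of $\Lambda$ has a simple quotient in every orbit, so $D(M)$ can be made arbitrarily small. This gives the bijection. The last formula follows from Lemma \ref{l:hull}(3).
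\end{proof}

\section{The case of infinite orbits}\label{s:inf}

In this section we assume that $K=k$, and show that $\C$ is of type (c).

Take $M=L$ in \eqref{e:full}. The left side is $2$ if $\tau L\sim L$, and $1$ otherwise. On the right an infinite orbit contributes $n_o(L)^2\geq 1$, and a finite orbit contributes $\infty$. So all orbits are infinite and all $n_o(L)$ equal $1$. Lemma \ref{l:div} applies, and $D$ can be read off from the simple quotients of $L(D)$. Moreover $\Hom(L(D),L(D'))$ is $k$ if $D\le D'$, and $0$ otherwise. With Corollary \ref{c:conn} we are left with two possibilities.

\smallskip\noindent
\textbf{Case I: $\tau L\sim L$, and there are two orbits.} The line bundles are the $L(a,b)$ with $a,b\in\ZZ$.

\smallskip\noindent
\textbf{Case II: $\tau L\not\sim L$, and there is one orbit.} Then $\tau^2L\sim L$. The line bundles are $L_a=L(a)$ and $M_a=\tau L_{a+1}$ with $a\in\ZZ$. Both have the simple quotient $\tau^{-a}S_o$, so $\tau M_a\cong L_{a-1}$. Write $\one$ for the indicator of a condition. By Serre duality
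\begin{equation}\label{e:table}
\begin{split}
\hom(L_c,L_a)=\hom(M_c,M_a)&=\one_{c\le a},\\
\dim\Ext^1(L_c,M_a)=\dim\Ext^1(M_c,L_a)&=\one_{c>a},
\end{split}
\end{equation}
and all other $\Hom$ and $\Ext^1$ spaces between line bundles vanish.

\smallskip
In both cases put $h(\tau^{-a}S_o)=a$, and define additive functions on $\C$ by
\[
r(X)=\sum_S\chi(X,S),\qquad d(X)=\sum_Sh(S)\chi(X,S).
\]
The sums are finite, since this is so for simples and line bundles. A simple object has $r=0$ and $d=1$. An object of infinite length has $r>0$, and we call $\mu=d/r$ its \emph{slope}. Thus
\[
\mu(\tau X)=\mu(X)-1,\qquad \mu(L(a,b))=\tfrac{a+b}2,\qquad\mu(L_a)=\mu(M_a)=a.
\]
A nonzero torsion free object of $\C$ is \emph{stable} if its nonzero proper subobjects have smaller slope. Line bundles are stable, and $\tau$ preserves stability. As usual, by considering its image one sees that a nonzero map between stable objects is either an isomorphism or strictly increases the slope. In particular stable objects have endomorphism ring $k$.

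Let $Q$ be the quiver in (c), of type $A_\infty^\infty$ in Case I and of type $D_\infty$ in Case II.

\begin{lemma}\label{l:tilt}
There is a set $\Pc$ of stable objects of slopes $0$ and $\frac12$ which generates $\D$ as a triangulated category and, as a full subcategory, is equivalent to the indecomposable projective representations of $Q$.
\end{lemma}

\begin{proof}
In such a set all nonzero non-isomorphisms go from slope $0$ to slope $\frac12$. So there are no compositions to check, and it suffices to compute the dimensions of these $\Hom$ spaces. For generation it suffices, by Lemma \ref{l:sum}, to obtain all simples and one line bundle from each class under $\sim$.

In Case I take the $L(a,b)$ with $a+b\in\{0,1\}$. The relevant maps are the inclusions of $L(a,-a)$ into $L(a+1,-a)$ and $L(a,1-a)$. They form a zig-zag, and their cokernels are all the simples.

In Case II, for $b<a$, let
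\[
0\to L_b\to N_{a,b}\to M_a\to0
\]
be the non-split extension. We claim that $N_{a,b}$, which has slope $\frac{a+b}2$, is stable. Proper cofinite subobjects have smaller slope. Any other nonzero subobject embeds in $L_b$ or in $M_a$. In the first case its slope is at most $b$. In the second it is some $M_c\subset M_a$ over which the extension splits. But $k=\Ext^1(M_a,L_b)\to\Ext^1(M_c,L_b)$ is onto, so the target vanishes and $c\le b$. This proves the claim.

Take $L_0$, $M_0$ and the $N_{j,-j}$ with $j\ge1$, which have slope $0$, and the $N_{i+1,-i}$ with $i\ge0$, which have slope $\frac12$. They are pairwise non-isomorphic, since $L_0\not\cong M_0$ and the other pairs have different simple quotients. Between them $\Ext^1(P,P')\cong\Hom(P',\tau P)^*$ vanishes by slopes, so $\hom=\chi$. By \eqref{e:table},
\[
\chi(L_c,N_{a,b})=\chi(M_c,N_{a,b})=\one_{c\le b}-\one_{c>a}.
\]
Hence
\[
\hom(L_0,N_{i+1,-i})=\hom(M_0,N_{i+1,-i})=\one_{i=0},\quad
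\hom(N_{j,-j},N_{i+1,-i})=\one_{i\le j\le i+1}.
\]
This is $D_\infty$, with branch vertex $N_{1,0}$. Starting from $L_0$, the objects $N_{1,0},N_{1,-1},N_{2,-1},\dots$ successively yield $M_1,L_{-1},M_2,\dots$. The quotients $M_a/M_{a-1}$ for $a\ge1$ and $L_b/L_{b-1}$ for $b\le0$ are all the simples.
\end{proof}

\begin{theorem}\label{t:c}
If $K=k$, then $\C$ is the $\ZZ A_\infty^\infty$ or the $\ZZ D_\infty$ category.
\end{theorem}

\begin{proof}
Comparing slopes gives $\Hom(\Pc,\tau^n\Pc)=0$ for $n\ge1$, and in particular $\Ext^1(\Pc,\Pc)=0$. So the natural functor $K^b(\add\Pc)\to\D$ is fully faithful, and by Lemma \ref{l:tilt} it is an equivalence. We use it to identify $\D$ with $D^b(\rep(Q))$. Then $\rep(Q)$ consists of the $Z$ with $\Hom(\Pc,Z[i])=0$ for $i\ne0$, and its indecomposable injectives are the $\Se P$ with $P\in\Pc$.

Both $\C$ and $\rep(Q)$ are hereditary, so they have the same indecomposables up to shift. An indecomposable $X\in\C$ lies in $\rep(Q)$ if $\Ext^1(\Pc,X)=0$, that is, if $\Hom(X,\tau\Pc)=0$. Otherwise it lies in $\rep(Q)[-1]$. We must show that the objects of the second kind are exactly the shifted preinjectives $\tau^{n-1}\Se P[-1]=\tau^nP$, with $n\ge1$ and $P\in\Pc$.

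The $\tau^nP$ are of the second kind because $\Hom(\Pc,\tau^nP)=0$. Conversely, assume that $\Hom(X,\tau\Pc)\ne0$. Choose a cofinite sum of line bundles in $X$. A nonzero map $X\to\tau^nP$ is nonzero on one of these, so $n$ is bounded above by slopes. Let $n\ge1$ be maximal with $\Hom(X,\tau^n\Pc)\ne0$. Then $\tau^{-n}X$ is an indecomposable object of $\rep(Q)$ with a nonzero map to a projective. So it is projective, and $X\cong\tau^nP$ for some $P\in\Pc$.
\end{proof}

\section{The case of finite orbits}\label{s:fin}

In this section we assume that $K\ne k$, and show that $\C$ is of type (b). We first find the curve, then the line bundles, and finally the order.

\begin{proposition}\label{p:field}
The algebra $K$ is a function field in one variable over $k$. All orbits are finite, and there are at least two of them.
\end{proposition}

\begin{proof}
Choose $f\in K\setminus k$. It is transcendental over $k$. Put $L_n=L+fL+\dots+f^nL\in\Lambda$. Then $f$ induces epimorphisms $L_n/L_{n-1}\to L_{n+1}/L_n$ between objects of finite length. After replacing $L$ by some $L_n$, we may assume that all $L_{n+1}/L_n$ are isomorphic to one object $T$.

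For every simple $S$ and all $n$ we have
\[
0\le\hom(L_n,S)=\hom(L,S)+n\chi(T,S),
\]
so $\chi(T,S)\ge0$. But the numbers $\chi(T,S)=[T:S]-[T:\tau^{-1}S]$ add up to zero. Hence
\begin{equation}\label{e:T}
\chi(T,S)=0\quad\text{and}\quad\chi(S,T)=-\chi(T,\tau S)=0\quad\text{for all }S.
\end{equation}

\emph{Step 1. $K$ is a function field.}
By \eqref{e:T} the number $e=\hom(M,T)=\chi(M,T)$ is the same for all $M\in\Lambda$. Let $u_1,\dots,u_s\in K$ be left linearly independent over $k(f)$, and put $M=\bigcap_ju_j^{-1}L\in\Lambda$. The elements $f^iu_j$ with $0\le i\le n$ are linearly independent over $k$ and map $M$ into $L_n$. Therefore
\[
s(n+1)\le\hom(M,L_n)\le\hom(M,L)+ne
\]
for all $n$, and $s\le e$. So $K$ has finite left dimension over $k(f)$.

Let $Z$ be the centre of $K$. The field $F=Z(f)$ is finite over $k(f)$, and $K$ has finite left dimension over $F$. The simple algebra $F\otimes_ZK^{\mathrm{op}}$ acts $F$-linearly on $K$, so it embeds in $\End_F(K)$. Thus $[K:Z]<\infty$. By Tsen's theorem \cite[\S6.2]{GS}, a division algebra which is finite over a centre of transcendence degree at most one over $k$ is commutative. So $K=F$.

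\emph{Step 2. The orbits are finite.}
Suppose not. By Corollary \ref{c:conn}, $L$ has a simple quotient $S$ in an infinite orbit. Let $g:L\to L_1$ be one of the monomorphisms $1$ and $f-\lambda$, where $\lambda\in k$. Its cokernel $T'$ has the same class as $T$ in the Grothendieck group. By \eqref{e:T} the multiplicities of $T'$ are constant on orbits, so $T'$ has no composition factor in the orbit of $S$. Hence $g^*:\Hom(L_1,S)\to\Hom(L,S)$ is bijective. Then $(1^*)^{-1}f^*$ is an endomorphism of a nonzero finite dimensional space without eigenvalues, which is absurd.

\emph{Step 3. There is more than one orbit.}
Put $Y=\bigcup_nL_n$, so that $f$ acts on $G/Y$. Let $\lambda\in k$. If $L\subset(f-\lambda)L_n$, then $L_n\subset L_{n+1}=L+(f-\lambda)L_n=(f-\lambda)L_n$. This gives $(f-\lambda)^{-1}\in\End L_n=k$, which is false. So $(f-\lambda)Y\ne Y$, and $f-\lambda$ has a nonzero kernel on $G/Y$. These kernels form an infinite direct sum, so $G/L$ is not artinian. With a single, finite, orbit it would be artinian by Lemma \ref{l:hull}(1).
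\end{proof}

The next lemma takes the place of ampleness.

\begin{lemma}\label{l:vanish}
Let $M$ be a line bundle, and assume that $Y\subset G$ is not noetherian. Then $\Ext^1(M,N)=0$ for all sufficiently large $N\in\Lambda$ contained in $Y$. In particular $\Ext^1(M,Y)=0$.
\end{lemma}

\begin{proof}
For $N\subset N'$ in $\Lambda$ the restriction $\Hom(N',\tau M)\to\Hom(N,\tau M)$ is injective. Choose $N\subset Y$ in $\Lambda$ with $\hom(N,\tau M)$ minimal. Then any map $N\to\tau M$ extends uniquely to every larger $N'\subset Y$, and so to $Y$. A nonzero map would embed $Y$ in the noetherian object $\tau M$. So $\Hom(N,\tau M)=0$, and Serre duality gives the claim.
\end{proof}

\begin{lemma}\label{l:one}
We have $n_o(L)=1$ for every orbit $o$.
\end{lemma}

\begin{proof}
Suppose that $n_o(L)\ge2$. By Lemma \ref{l:hull}(3), passing to kernels moves one simple quotient along $o$ until it meets another. So there are $M\in\Lambda$ and $S\in o$ with $m=\hom(M,S)\ge2$.

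Decompose $G/M$ as in Lemma \ref{l:hull}(1), and let $Y/M$ be the sum of the summands belonging to orbits other than $o$. Since such orbits exist, $Y$ is not noetherian. We have $\Hom(Y/M,E(S'))=0$ for $S'\in o$, and this has two consequences. First, the resolution $0\to S\to E(S)\to E(\tau^{-1}S)\to0$ shows that the restriction $\Hom(Y,S)\to\Hom(M,S)$ is bijective. Second, $\Hom(Y/M,G/Y)=0$, so any $u\in K$ with $uM\subset Y$ satisfies $uY\subset Y$.

A basis of $\Hom(Y,S)$ gives an epimorphism $q:Y\to S^m$. Its kernel is not noetherian, so $\Ext^1(M,\ker q)=0$ by Lemma \ref{l:vanish}. Thus for each $\phi\in\End(S^m)$ there is $u\in K$ with $uM\subset Y$ and $qu=\phi q$ on $M$. By the two consequences, $uY\subset Y$ and $qu=\phi q$ on $Y$. Since $K$ is commutative, so is $\End(S^m)=M_m(k)$. This contradicts $m\geq2$.
\end{proof}

So Lemma \ref{l:div} applies. Let $p_o$ be the size of the orbit $o$, and for a divisor $D$ put $pD=\sum p_oD_o\,o$ and $\lfloor D/p\rfloor=\sum\lfloor D_o/p_o\rfloor\,o$. Let $\XX$ be the non-singular projective curve with function field $K$. Its closed points are the valuations of $K/k$ with value group $\ZZ$ \cite[I.6]{Ha}.

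\begin{proposition}\label{p:points}
\begin{enumerate}
\item The orbits can be identified with the closed points of $\XX$ in such a way that $fL(D)=L(D-p\dv f)$ for all $f\in K^\times$.
\item Every line bundle is isomorphic to some $L(D)$, and $p_o=1$ for almost all $o$.
\item Every object of $\C$ is a quotient of a finite sum of line bundles.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Define the divisor $w(f)$ by $fL=L(-w(f))$. Since $f$ is an automorphism of $G$, it preserves the lengths $\ell_o$, and so $fL(D)=L(D-w(f))$. Hence $w(fg)=w(f)+w(g)$. From $(f+g)L\subset fL+gL$ we get $w(f+g)\ge\min(w(f),w(g))$. As $fL$ and $L$ have the same simple quotients, $p_o$ divides $w(f)_o$. So $v_o(f)=w(f)_o/p_o$ is an integer valued valuation of $K/k$.

Apply Lemma \ref{l:vanish} to $Y=\bigcup_nL(no)$. For all large $n$ it shows that the epimorphism
\[
L\to S_o\cong L(np_oo)/L(np_oo-o)
\]
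lifts to a map $f_n:L\to L(np_oo)$. Then $v_o(f_n)=-n$, while $v_{o'}(f_n)\ge0$ for $o'\ne o$. So the $v_o$ have value group $\ZZ$ and are pairwise distinct. Suppose that a point $x$ is not among them. By Riemann--Roch there is a non-constant function with no pole outside $x$. It maps $L$ into $L$, contradicting $\End L=k$.

(2) A line bundle $M$ has a simple quotient in some orbit, and so does $L$. This orbit is finite, so the sum in \eqref{e:half} is infinite and $M\sim L$. In particular $\tau L\cong L(D)$ for some $D$. Comparing simple quotients gives $\tau S_o\cong S_o$ whenever $D_o=0$.

(3) Let $X'$ be the largest subobject of $X\in\C$ which is such a quotient. It is cofinite by Lemma \ref{l:sum}. Suppose that $X/X'$ contains a simple object $S$. By Lemma \ref{l:tors}(3) there is $M\in\Lambda$ such that $\Ext^1(-,X')$ vanishes on all subobjects of $M$. The orbit of $S$ is finite, so by Lemma \ref{l:hull}(3) one of these subobjects maps onto $S$. This map lifts to $X$, contradicting the choice of $X'$.
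\end{proof}

\begin{theorem}\label{t:b}
If $K\ne k$, then $\C\simeq\coh(\Oc)$ for a sheaf $\Oc$ of hereditary $\Oc_\XX$-orders in some $M_n(K)$.
\end{theorem}

\begin{proof}
Choose divisors $D_1,\dots,D_n$ whose coefficients at each point $x$ represent all residues modulo $p_x$. This is possible because almost all $p_x$ are $1$. Inside the constant sheaf $K^n$ of row vectors put
\[
\Lc(D)=\bigl(\Oc_\XX(\lfloor(D-D_j)/p\rfloor)\bigr)_{j=1,\dots,n},
\]
and let $\Oc\subset M_n(K)$ be the sheaf whose $i$-th row is $\Lc(D_i)$. Since $\lfloor a\rfloor+\lfloor b\rfloor\le\lfloor a+b\rfloor$, this is an order, and the $\Lc(D)$ are right $\Oc$-modules.

Conversely, the diagonal idempotents split a nonzero coherent $\Oc$-submodule of $K^n$ as $(\Oc_\XX(F_j))_j$, where the divisors $F_j$ satisfy $F_i+\lfloor(D_i-D_j)/p\rfloor\le F_j$. So it equals $\Lc(D)$ for $D=\max_i(pF_i+D_i)$. The same computation at a point $x$ shows that every lattice in $K^n$ over the stalk $\Oc_x$ is some $\Lc(D)_x$. By the choice of the $D_i$ this is a scalar multiple of a row of $\Oc_x$, and hence projective. Right ideals of $\Oc_x$ are filtered by such lattices, so $\Oc$ is hereditary.

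The $\Lc(D)$ generate $\coh(\Oc)$, as they include all twists of the rows of $\Oc$ by invertible sheaves on $\XX$. A map between two of them extends to an $M_n(K)$-linear endomorphism of $K^n$, so it is multiplication by an element of $K$. For $f\in K^\times$ we have $f\Lc(D)=\Lc(D-p\dv f)$. Finally $\Lc(D)\subset\Lc(D')$ if and only if $D\le D'$, again by the choice of the $D_i$.

By Lemma \ref{l:hull}(2) and Proposition \ref{p:points}(1), the spaces $\Hom(L(D),L(D'))$ and $\Hom(\Lc(D),\Lc(D'))$ are therefore the same subspace of $K$. Composition is multiplication on both sides. So the $L(D)$ and the $\Lc(D)$ form isomorphic categories. Both satisfy the hypotheses of Lemma \ref{l:recon}, and we conclude that $\C\simeq\coh(\Oc)$.
\end{proof}

Theorem A now follows from Theorems \ref{t:d}, \ref{t:a}, \ref{t:c} and \ref{t:b}.

\appendix
\section{Two facts on abelian categories}

The following general lemmas do not involve Serre duality. The first is a special case of \cite[Proposition A.3]{RV}.

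\begin{lemma}\label{l:inj}
If $\C$ is noetherian and hereditary, then quotients of injective objects of $\tilde\C$ are injective.
\end{lemma}

\begin{proof}
Let $E$ be injective and $N\subset E$. By Baer's criterion it suffices to extend a map $\alpha:A\to E/N$ along an inclusion $A\subset B$ in $\C$. Taking a large noetherian subobject of the pullback, we can write $A=A'/N'$ with $A'\in\C$ so that $\alpha$ is induced by a map $\beta:A'\to E$. Since $\Ext^1(B,N')\to\Ext^1(A,N')$ is onto, there is $B'\supset A'$ with $B'/N'=B$. Any extension of $\beta$ to $B'$ induces an extension of $\alpha$ to $B$.
\end{proof}

\begin{lemma}\label{l:recon}
Let $\C$ be a noetherian abelian category, and let $\Lc$ be a small full subcategory of nonzero objects which generates $\C$. Assume that, up to isomorphism, $\Lc$ is closed under nonzero subobjects, and that nonzero maps in $\Lc$ are monomorphisms in $\C$. Then $\C$ is determined up to equivalence by the $k$-linear category $\Lc$.
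\end{lemma}

\begin{proof}
Let $\Mod\Lc$ be the category of contravariant linear functors from $\Lc$ to vector spaces. The Gabriel--Popescu theorem for a set of generators (see \cite{Lo}) says that the restricted Yoneda functor $\tilde\C\to\Mod\Lc$ is fully faithful and has an exact left adjoint $a$. Thus $\tilde\C\simeq\Mod\Lc/\ker a$, and it suffices to describe $\ker a$ in terms of $\Lc$.

A module lies in $\ker a$ exactly when its cyclic submodules do. A cyclic module has the form $\Hom(-,L)/J$, and $a$ sends it to $L/\sum_{g\in J}\operatorname{im}g$. By the hypotheses, this is nonzero if and only if all $g\in J$ factor through one non-invertible map $L'\to L$ of $\Lc$. This condition refers to $\Lc$ alone.
\end{proof}

\end{document}
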